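# A one-vector proof of asymptotic completeness for Nelson-type models with at most one field particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Møller and Rasmussen proved asymptotic completeness for translation invariant Nelson-type models restricted to the vacuum and one-particle sectors. We give a short, self-contained proof under weaker hypotheses. In each momentum fiber we apply the wave operator to a single vector, the coupling function. The resulting identity forces every state orthogonal to the range of the wave operator into the pure point subspace. Completeness and the absence of singular continuous spectrum thus follow in one step, without Mourre theory, propagation estimates, trace-class scattering theory or any analysis of the interacting resolvent.

## 1. The theorem

Let $\nu\ge1$ and $\mathcal H=L^2(\mathbb R^\nu_y)\oplus L^2(\mathbb R^{2\nu}_{x,y})$. With $D=-i\nabla$, put

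$$
H_0=\begin{pmatrix}\Omega(D_y)&0\\0&\Omega(D_y)+\omega(D_x)\end{pmatrix},\qquad
H=H_0+\begin{pmatrix}0&v^*\\ v&0\end{pmatrix},
$$

where $(vu_0)(x,y)=\rho(x-y)u_0(y)$. A hat denotes the unitary Fourier transform, and inner products are antilinear in the first argument. We assume:

**(H1)** The functions $\Omega,\omega:\mathbb R^\nu\to[0,\infty)$ are real-analytic and rotation invariant, and at least one of them tends to infinity at infinity.

**(H2)** $\rho\in L^2(\mathbb R^\nu)$ and $\hat\rho\in H^1_{\mathrm{loc}}(\mathbb R^\nu)$.

These hypotheses follow from Conditions 1–3 of [GMR]. Under Conditions 1 and 2 there, $\Omega\to\infty$ if $s_\Omega>0$, and $\omega\to\infty$ if $s_\Omega=0$. Condition 3 includes $\rho\in L^2$ and $\hat\rho\in C^2$.

Since $v$ is bounded, $H$ is self-adjoint on the domain of $H_0$. Define a unitary map $U:\mathcal H\to L^2\big(\mathbb R^\nu_P;\mathbb C\oplus L^2(\mathbb R^\nu_k)\big)$ by

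$$
U(u_0,u_1)(P)=\big(\hat u_0(P),\ k\mapsto\hat u_1(k,P-k)\big).
$$

As $\widehat{vu_0}(k,\eta)=\hat\rho(k)\hat u_0(k+\eta)$, we have $UHU^{-1}=\int^\oplus H(P)\,dP$, where

$$
H(P)=\begin{pmatrix}\Omega(P)&\langle\hat\rho|\\ |\hat\rho\rangle&F_P\end{pmatrix},\qquad F_P(k)=\Omega(P-k)+\omega(k).
$$

These are the fibers of [GMR], with the field particle written in momentum space. The fibers of $H_0$ are their diagonal parts. Let $\Pi$ be the projection onto $\{0\}\oplus L^2(\mathbb R^{2\nu})$, and let

$$
\mathcal H_{\mathrm{bd}}=U^{-1}\Big(\int^\oplus \mathbf 1_{\mathrm{pp}}(H(P))\,dP\Big)U\mathcal H .
$$

Here $\mathbf 1_{\mathrm{pp}}$ projects onto the closed span of the eigenvectors. Its measurability in $P$ will follow from the proof.

**Theorem 1.** *Assume (H1) and (H2). Then the wave operators*

$$
W^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}\Pi
$$

*exist, and $\operatorname{Ran}W^\pm=\mathcal H_{\mathrm{bd}}^\perp$. Moreover, no fiber $H(P)$ has singular continuous spectrum.*

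This contains the main theorem of [GMR].

## 2. Previous proofs and what is new

**The time-dependent route.** The proof in [GMR] uses a Mourre estimate, four propagation estimates, an asymptotic observable, and a decomposition of the eigenvalue set into Borel graphs. It was designed as a test case for the model without a particle number cutoff. Dybalski and Møller [DM] later treated that model below the two-boson threshold.

**The stationary route.** Each $H(P)$ is a Friedrichs Hamiltonian [F]. The shortest previously available argument that I know exploits this, and has two independent parts.

1. The Kato–Rosenblum theorem [K, R] identifies the range of the wave operator with the absolutely continuous subspace.
2. Singular continuous spectrum is excluded by computing the resolvent of $H(P)$ and recovering the spectral measure from its boundary values, as in Aronszajn–Donoghue theory [Ar, D].

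See [JKP] for this theory of the Friedrichs model, and also [FLL] for its spectral part. Galtbayar, Jensen and Yajima [GJY] used stationary methods and a Kato–Birman argument for $\Omega(\eta)=\eta^2/2$ and $\omega(k)=|k|$. It is noted in [GMR] that their methods would to some extent apply to the present models.

**The contribution.** We replace both parts by one short argument. For a fiber $h$ with vacuum vector $e_0$, coupling function $g$ and wave operator $W$, Duhamel's formula gives

$$
Wg=\lim_{\varepsilon\downarrow0}d_\varepsilon(h)e_0
$$

with explicit scalar functions $d_\varepsilon$. Projecting onto $(\operatorname{Ran}W)^\perp$ annihilates the left side. The corresponding part of the spectral measure of $e_0$ therefore lives where $d_\varepsilon\to0$ along a sequence. Apart from thresholds, every such point is an eigenvalue.

The identity itself is known. It appears in the proof of Baumgärtel's [B, Lemma 1], where it is used to compute wave matrices after completeness and absence of singular continuous spectrum have been obtained by other means. What is new, to my knowledge, is to deduce both properties from it.

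The other ingredients are classical and are proved below. Existence is Cook's argument [C]. The eigenvector in Step 3 is the usual one for the Friedrichs model. Dividing by $F_P-\lambda$ a function that vanishes on the energy shell is familiar from Agmon [Ag].

The only operator theory we use is the spectral theorem and its basic consequences. We construct no inverse wave operator, and we need no theorem that recovers a measure from its Borel transform. As a by-product, the symbol bounds on $\Omega$ and $\omega$, the rotation invariance of $\rho$, and the decay conditions on $\rho$ in [GMR] are not needed.

## 3. Completeness in one fiber

Let $F$ be a self-adjoint operator with purely absolutely continuous spectrum in a separable Hilbert space $\mathfrak h$. Let $g\in\mathfrak h$ and $a\in\mathbb R$. Regard $\mathfrak h$ as a subspace of $\mathbb C\oplus\mathfrak h$, put $e_0=(1,0)$, and define the self-adjoint operator $h$ on $\mathbb C\oplus D(F)$ by

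$$
he_0=ae_0+g,\qquad hf=Ff+\langle g,f\rangle e_0\quad(f\in D(F)). \tag{1}
$$

Write $w(s)\,ds$ for the spectral measure of $F$ in the vector $g$. We assume:

**(R)** There is a closed countable set $T\subset\mathbb R$ such that $w$ is continuous on $\mathbb R\setminus T$, and

$$
\int\frac{w(s)}{(s-\lambda)^2}\,ds<\infty\qquad\text{whenever }\lambda\notin T\text{ and }w(\lambda)=0.
$$

**Proposition 2.** *Under (R), the limit $Wf=\lim_{t\to\infty}e^{ith}e^{-itF}f$ exists for every $f\in\mathfrak h$. The range of $W$ is the orthogonal complement of the eigenvectors of $h$, and $h$ has no singular continuous spectrum.*

**Proof.**

*Step 1: existence.* By (1),

$$
e^{ith}e^{-itF}f=f+i\int_0^t\langle g,e^{-i\tau F}f\rangle\,e^{i\tau h}e_0\,d\tau . \tag{2}
$$

This follows by differentiation for $f\in D(F)$, and then by continuity for all $f\in\mathfrak h$. It therefore suffices to show that $c_f(\tau)=\langle g,e^{-i\tau F}f\rangle$ is integrable for a set of $f$ with dense span.

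If $f$ is orthogonal to the cyclic subspace $\{\varphi(F)g:\varphi\in L^2(w\,ds)\}$, then $c_f=0$. If $f=\varphi(F)g$, then

$$
c_f(\tau)=\int e^{-i\tau s}\varphi(s)w(s)\,ds.
$$

The open set $O=\{s\notin T:w(s)>0\}$ carries $w\,ds$. For $\varphi=\chi/w$ with $\chi\in C_c^\infty(O)$, the function $c_f$ is a Schwartz function. These $\varphi$ are dense in $L^2(w\,ds)$, because any $\psi$ orthogonal to all of them satisfies $\int_O\bar\psi\chi\,ds=0$ for every such $\chi$.

Thus $W$ exists. It is an isometry and satisfies $e^{ith}W=We^{itF}$. Hence $\operatorname{Ran}W$ is closed and reduces $h$, and the restriction of $h$ to it is unitarily equivalent to $F$. In particular, $\operatorname{Ran}W$ lies in the absolutely continuous subspace of $h$.

Let $Q$ be the projection onto the vectors orthogonal both to $\operatorname{Ran}W$ and to all eigenvectors of $h$. It commutes with $h$, and both remaining claims follow once we show that $Q=0$. Let $m$ be the spectral measure of $h$ in the vector $Qe_0$. By the definition of $Q$, it has no atoms.

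*Step 2: apply $W$ to $g$.* For $\varepsilon>0$ and $\lambda\in\mathbb R$, put

$$
\begin{aligned}
d_\varepsilon(\lambda)&=\lambda-a+\int\frac{w(s)}{s-\lambda-i\varepsilon}\,ds\\
&=\lambda-a+i\int_0^\infty e^{-\varepsilon\tau}\langle g,e^{-i\tau F}g\rangle\,e^{i\tau\lambda}\,d\tau .
\end{aligned}
$$

Take $f=g$ in (2) and average over $t>0$ with weight $\varepsilon e^{-\varepsilon t}$. Since $g=(h-a)e_0$, Fubini's theorem gives

$$
\varepsilon\int_0^\infty e^{-\varepsilon t}\,e^{ith}e^{-itF}g\,dt=d_\varepsilon(h)e_0 .
$$

The left side tends to $Wg$ as $\varepsilon\downarrow0$. Applying $Q$, we obtain

$$
\int|d_\varepsilon(\lambda)|^2\,dm(\lambda)=\|Qd_\varepsilon(h)e_0\|^2\longrightarrow\|QWg\|^2=0 .
$$

So there is a sequence $\varepsilon_n\downarrow0$ such that $d_{\varepsilon_n}(\lambda)\to0$ for $m$-almost every $\lambda$.

*Step 3: every such $\lambda\notin T$ is an eigenvalue.* Since $w$ is integrable and is continuous at $\lambda$,

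$$
\operatorname{Im}d_\varepsilon(\lambda)=\int\frac{\varepsilon\,w(s)}{(s-\lambda)^2+\varepsilon^2}\,ds\longrightarrow\pi w(\lambda).
$$

Hence $w(\lambda)=0$. By (R), $f=(F-\lambda)^{-1}g$ is a well-defined vector in $D(F)$, and $w(s)/|s-\lambda|$ is integrable. Dominated convergence gives

$$
0=\lim_n d_{\varepsilon_n}(\lambda)=\lambda-a+\langle g,f\rangle .
$$

By (1), the nonzero vector $e_0-f$ therefore satisfies

$$
(h-\lambda)(e_0-f)=\big(a-\lambda-\langle g,f\rangle\big)e_0=0 .
$$

*Step 4: conclusion.* By Steps 2 and 3, $m$ is carried by the union of $T$ and the set of eigenvalues of $h$. This set is countable and $m$ has no atoms, so $m=0$. That is, $Qe_0=0$.

Now apply $Q$ to (2). The integral vanishes, and letting $t\to\infty$ gives $Qf=QWf=0$ for every $f\in\mathfrak h$. Hence $Q=0$. ∎

## 4. The fibers satisfy (R)

**Lemma 3.** *Assume (H1) and (H2), fix $P$, and put $F=F_P$ and $g=\hat\rho$. Then multiplication by $F$ has purely absolutely continuous spectrum, and (R) holds with $T$ the set of critical values of $F$.*

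**Proof.** By (H1), $F$ is real-analytic and $F(k)\to\infty$ as $|k|\to\infty$.

*(a) $T$ is locally finite, hence closed and countable.* Write $\Omega(\eta)=\tilde\Omega(|\eta|)$ and $\omega(k)=\tilde\omega(|k|)$. The profiles $\tilde\Omega,\tilde\omega$ are the restrictions to a coordinate axis, so they are real-analytic on $\mathbb R$. Fix a line $\ell$ containing $0$ and $P$, and let $k$ be a critical point of $F$.

If $k\in\ell$, then $k$ is a critical point of $F|_\ell$. If $P=0$, a rotation reduces us to this case. Otherwise $k$ and $P-k$ are linearly independent, and

$$
0=\nabla F(k)=\tilde\omega'(|k|)\frac{k}{|k|}-\tilde\Omega'(|P-k|)\frac{P-k}{|P-k|}
$$

forces $\tilde\omega'(|k|)=\tilde\Omega'(|P-k|)=0$.

A real-analytic function on $\mathbb R$ is either constant or has finitely many critical points in each bounded interval. In both cases it takes finitely many values at those points. Applying this to $F|_\ell$, $\tilde\omega$ and $\tilde\Omega$, we see that $F$ takes finitely many values at its critical points in any ball. Since $F\to\infty$, the set $T$ is locally finite.

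*(b) Absolute continuity.* The level sets of a nonconstant real-analytic function on $\mathbb R^\nu$ are null, so $F^{-1}(T)$ is null. Near every other point, the inverse function theorem provides a smooth chart

$$
k=\kappa(s,\xi),\qquad(s,\xi)\in\mathbb R\times\mathbb R^{\nu-1},\qquad F(\kappa(s,\xi))=s.
$$

Countably many such charts cover the complement of $F^{-1}(T)$. Hence the preimage under $F$ of a null set is null, which is the asserted absolute continuity.

*(c) The density.* Let $I$ be a bounded open interval with $\bar I\cap T=\emptyset$. Cover the compact set $F^{-1}(\bar I)$ by the images of charts $\kappa_1,\dots,\kappa_N$ as in (b). Choose real functions $\chi_j\in C_c^\infty$, supported in these images, with $\sum_j\chi_j^2=1$ on $F^{-1}(\bar I)$. Put

$$
\gamma_j=\big((\chi_jg)\circ\kappa_j\big)\,|\det\kappa_j'|^{1/2},
$$

extended by zero. Regard $\gamma(s)=(\gamma_j(s,\cdot))_{j\le N}$ as an element of $X=L^2(\mathbb R^{\nu-1};\mathbb C^N)$, where $X=\mathbb C^N$ if $\nu=1$. For every Borel set $\Delta\subset I$, a change of variables gives

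$$
\int_{F^{-1}(\Delta)}|g(k)|^2\,dk=\int_\Delta\|\gamma(s)\|^2\,ds .
$$

So we may take $w=\|\gamma\|^2$ on $I$.

If $g\in C^1$, as is the case in [GMR], then each $\gamma_j$ is $C^1$ with compact support, and $\gamma:\mathbb R\to X$ is Lipschitz. Thus $w$ is continuous on $I$, and $w(s)\le C(s-\lambda)^2$ on $I$ whenever $\lambda\in I$ is a zero of $w$.

Under (H2) alone, each $\gamma_j$ lies in $H^1(\mathbb R^\nu)$. Hence $\gamma\in H^1(\mathbb R;X)$, and we take its continuous representative. If $\gamma(\lambda)=0$, Hardy's inequality gives

$$
\int\frac{\|\gamma(s)\|^2}{(s-\lambda)^2}\,ds\le4\int\|\gamma'(s)\|^2\,ds<\infty .
$$

In either case the integral in (R) converges on $I$. It converges outside $I$ because $w\in L^1$. Finally, the continuous versions of $w$ on different intervals agree on overlaps, so they define a continuous density on $\mathbb R\setminus T$. ∎

## 5. Proof of Theorem 1

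By Lemma 3, Proposition 2 applies to every $H(P)$, with $a=\Omega(P)$, $F=F_P$ and $g=\hat\rho$. In particular, no fiber has singular continuous spectrum.

Extend the fiber wave operator $W_P$ by zero on $\mathbb Ce_0$. It is then a partial isometry with

$$
W_PW_P^*=1-\mathbf 1_{\mathrm{pp}}(H(P)). \tag{3}
$$

The fibers of $Ue^{itH}e^{-itH_0}\Pi U^{-1}$ are contractions, are measurable in $P$, and converge strongly to $W_P$ for every $P$ as $t\to\infty$. So $W_P$ is measurable in $P$, and by (3) so is $\mathbf 1_{\mathrm{pp}}(H(P))$.

By dominated convergence, $W^+$ exists and $UW^+U^{-1}=\int^\oplus W_P\,dP$. Thus $W^+$ is a partial isometry, and by (3) the projection onto its range is

$$
W^+(W^+)^*=1-U^{-1}\Big(\int^\oplus\mathbf 1_{\mathrm{pp}}(H(P))\,dP\Big)U .
$$

This says that $\operatorname{Ran}W^+=\mathcal H_{\mathrm{bd}}^\perp$.

For $W^-$, replace $(a,F,g)$ by $(-a,-F,-g)$ in Proposition 2. This replaces $h$ by $-h$ and $w(s)$ by $w(-s)$, so (R) still holds and the same argument applies. ∎

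**Remark (massless field particles).** Theorem 1 also holds for $\omega(k)=|k|$, which is excluded in [GMR]. Here $\Omega$ may be any nonnegative, real-analytic, rotation invariant function, and it suffices that $\hat\rho\in L^2(\mathbb R^\nu)\cap H^1_{\mathrm{loc}}(\mathbb R^\nu\setminus\{0\})$.

Only Lemma 3 needs adjusting. Let $T$ consist of $F(0)$ and the critical values of $F$ on $\mathbb R^\nu\setminus\{0\}$. In (a), take $\tilde\omega(r)=r$ and treat the two halves of $\ell\setminus\{0\}$ separately: on each, $F$ is the restriction of a function that is real-analytic on all of $\ell$. In (b), $F$ is real-analytic and nonconstant on each component of $\mathbb R^\nu\setminus\{0\}$, so its level sets are still null. In (c), the compact set $F^{-1}(\bar I)$ avoids the origin, and we choose the charts to avoid it too.

**Remark (scope).** The proof uses that the vacuum sector of each fiber is one-dimensional. It makes no claim about the model without a particle number cutoff, for which the methods of [GMR] and [DM] were developed.
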